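# Large deviations of the largest eigenvalue of a spiked Gaussian matrix, by Schur complements and time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Maïda's large deviation principle for the largest eigenvalue of a rank one deformation of the GOE or GUE. Eliminating one row and column leaves a matrix of the same kind with a new spike. The successive spikes form a one-dimensional Markov chain. A one-line time reversal identity shows that the rate function is a difference of two values of the potential $xt-t^2/2-\log t$.

## 1. The theorem

Let $\beta\in\{1,2\}$, $\theta\ge0$, $N\ge2$ and $n=\beta N/2$. Let $W$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with density proportional to $\exp(-\frac n2\operatorname{tr}W^2)$. Let $\lambda_N$ be the largest eigenvalue of $W+\theta e_1e_1^*$.

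For $x\in\mathbb R$ and $t>0$, put
$$V(t)=xt-\frac{t^2}2-\log t,\qquad\text{so that}\qquad V'(t)=x-t-\frac1t .$$
For $x\ge2$, the critical points of $V$ are
$$p=\frac{x-\sqrt{x^2-4}}2,\qquad q=\frac{x+\sqrt{x^2-4}}2 .$$
The function $V$ increases on $[p,q]$ and decreases elsewhere. We write $\vee$ for the maximum.

**Theorem** (Maïda [1]). *The sequence $\lambda_N$ satisfies the large deviation principle (LDP) with speed $n$ and good rate function*
$$I_\theta(x)=\begin{cases}V(q)-V(\theta\vee p),&x\ge2,\\ +\infty,&x<2.\end{cases}$$

Section 6 checks that, after rescaling, this is exactly the main theorem of [1], including its explicit formulas.

### Previous proofs

The case $\theta=0$ is due to Ben Arous, Dembo and Guionnet [2]. Maïda's proof for general $\theta$ starts from the joint eigenvalue density. It uses the asymptotics of rank one spherical integrals [3], a continuity estimate for those integrals, large deviations and concentration of the empirical spectral measure, and Selberg's formula.

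Guionnet and Husson [4] simplified the treatment of spherical integrals and extended the theorem to finite rank. Theirs is the shortest earlier route I know. It still needs the asymptotics and continuity of spherical integrals, together with large deviation estimates for the undeformed ensemble.

Donati-Martin and Maïda [5] gave a different proof. They use stochastic calculus to obtain a path-space LDP for the largest eigenvalue of Hermitian Brownian motion, and then apply the contraction principle.

Related results include an LDP for finite rank deformations with a variational rate function [6], and a joint LDP with the eigenvector overlap [7]. Noiry and Rouault [8] prove an LDP for the spectral measure at $e_1$. The largest eigenvalue is not a continuous function of that measure, so the theorem is not a direct contraction of their result.

### What is new

The contribution is the proof. It uses none of the results above, and it needs neither the joint eigenvalue density nor the semicircle law. Its inputs are the Schur complement, the Gaussian and gamma densities, and Stirling's formula. It treats all $\theta\ge0$ together, so it also proves the undeformed case. The rate function is read off from identity (2) below. To my knowledge, this identity has not been used for this problem before.

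Several ingredients are borrowed.

- The chain is the Riccati recursion of the tridiagonal model of Trotter [9] and Dumitriu–Edelman [10].
- At the soft edge, Ramírez–Rider–Virág [11] described the largest eigenvalue through the explosion of a Riccati diffusion. Bloemendal–Virág [12] identified the spike with its starting point, and Dumaz–Virág [13] used the diffusion for tail estimates.
- The cost $c$ below is the coefficient side of the Killip–Simon sum rule [14]. It appears as a rate function in [8, 15].
- That the cheapest uphill path is a reversed downhill path is familiar from Freidlin–Wentzell theory [16].

No theorem from these works is used.

## 2. The chain of spikes

Fix $x\in\mathbb R$. A *letter* is a pair $(a,b)\in\mathbb R\times(0,\infty)$. It acts on $s\in[0,\infty]$ by
$$s\longmapsto\begin{cases}\dfrac b{x-s-a},&x-s-a>0,\\[2mm] \infty,&\text{otherwise.}\end{cases}\tag{1}$$
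As a map into $(0,\infty]$, this is jointly continuous and nondecreasing in each of $s,a,b$. The point $\infty$ is absorbing.

A *word* $w$ is a finite sequence of letters. Applying them in order to $s$ gives the *orbit* of $s$, whose endpoint is written $w(s)$. Words of equal length are compared coordinatewise. The *cost* of a letter is
$$c(a,b)=\frac{a^2}2+b-1-\log b,$$
and the cost $c(w)$ of a word is the sum of the costs of its letters. The cost is convex and nonnegative, and has compact sublevel sets. The only letter of cost zero is the *quiet* letter $(0,1)$.

Let $\xi_k=(A_k,B_k)$, $k\ge1$, be random letters whose coordinates are all independent. For $k<N$, take
$$A_k\sim\mathcal N(0,1/n),\qquad B_k\sim\operatorname{Gamma}(\text{shape }n-\beta k/2,\ \text{rate }n).$$
For $k\ge N$, let $\xi_k$ have the law of $\xi_{N-1}$. The shapes are nonincreasing in $k$, which gives the following property.

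**(M)** For every $j\ge0$, the sequence $(\xi_{j+1},\xi_{j+2},\dots)$ is stochastically smaller than $(\xi_1,\xi_2,\dots)$.

Write $\Xi_k$ for the word $(\xi_1,\dots,\xi_k)$, with $\Xi_0(s)=s$.

**Lemma 1.** $\ \mathbb P(\lambda_N\ge x)=\mathbb P(\Xi_N(\theta)=\infty)$.

*Proof.* Let $W_m$ be the lower right $m\times m$ corner of $W$. Put
$$F_m(s)=\mathbb P(x-W_m-se_1e_1^*\text{ is positive definite}),\qquad F_m(\infty)=0 .$$
For $m\ge2$, write
$$W_m=\begin{pmatrix}A&v^*\\ v&W_{m-1}\end{pmatrix}.$$
Here $A$, $v$ and $W_{m-1}$ are independent, and $v$ has density proportional to $e^{-n|v|^2}$ on $\mathbb R^{\beta(m-1)}$. Hence $(A,|v|^2)$ has the law of $\xi_{N-m+1}$.

By the Schur complement criterion, $x-W_m-se_1e_1^*$ is positive definite if and only if $r=x-s-A>0$ and $x-W_{m-1}-vv^*/r$ is positive definite. Condition on $(A,v)$. By the orthogonal or unitary invariance of $W_{m-1}$, we may replace $vv^*/r$ by $(|v|^2/r)e_1e_1^*$. Thus
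$$F_m(s)=\mathbb E\,F_{m-1}\big(\xi_{N-m+1}(s)\big).$$
Also $F_1(s)=\mathbb P(\xi_N(s)<\infty)$. Iterating gives $\mathbb P(\lambda_N<x)=F_N(\theta)=\mathbb P(\Xi_N(\theta)<\infty)$. ∎

The only probability estimate we need concerns a fixed number of letters.

**Lemma 2.** *Fix $L\ge1$, $H>0$ and a word $w$ of length $L$. As $N\to\infty$,*
$$\mathbb P(c(\Xi_L)\ge H)\le e^{-nH+o(n)},$$
*and both $\mathbb P(\Xi_L\ge w)$ and $\mathbb P(\Xi_L\le w)$ are at least $e^{-nc(w)+o(n)}$.*

*Proof.* For $N>L$, the density of $\Xi_L$ is
$$C_N\prod_{k=1}^Lb_k^{-1-\beta k/2}\,e^{-nc(a_k,b_k)},$$
where $C_N=e^{o(n)}$ by Stirling's formula. Put $M=\beta L$. On $\{c\ge H\}$, for $n\ge M$, we have $e^{-nc}\le e^{-(n-M)H}e^{-Mc}$. The function $e^{-Mc}\prod_k b_k^{-1-\beta k/2}$ is integrable, which gives the upper bound. For the lower bounds, integrate over the cube of side $1/n$ whose lowest, respectively highest, corner is $w$. ∎

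## 3. Time reversal

This section is deterministic.

**Quiet orbits.** The quiet letter moves a point $s\in(0,\infty)$ in the direction of $-V'(s)$. Indeed, for $s<x$ the displacement is $-sV'(s)/(x-s)$. For $s\ge x$, the image is $\infty$ and $V'(s)<0$.

Quiet orbits are monotone, and any finite limit must be a fixed point. This gives two cases.

- If $x>2$, quiet orbits starting in $[0,q)$ converge to $p$. Those starting above $q$ increase, pass $x$, and so reach $\infty$ in finitely many steps.
- If $x<2$, there is no finite fixed point, and every quiet orbit reaches $\infty$ in finitely many steps.

**The identity.** Let $s,t\in(0,\infty)$. By (1), the letters taking $s$ to $t$ are exactly $(x-s-r,\,rt)$ with $r>0$. The *reverse* of this letter is $(x-t-r,\,rs)$, which takes $t$ to $s$. When we subtract their costs, $r$ cancels:
$$\boxed{\,c(x-s-r,\;rt)-c(x-t-r,\;rs)=V(t)-V(s).\,}\tag{2}$$
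Indeed, the left side equals
$$(x-r)(t-s)-\tfrac12(t^2-s^2)+r(t-s)-\log(t/s).$$
So a step from $s$ to $t$ costs at least $V(t)-V(s)$, with equality when its reverse is quiet. These two facts give the next two lemmas.

**Lemma 3.** *Let $x>2$, and suppose that $p<s<u<q$ or $q<u<s<\infty$. Every word that takes $s$ to $u$, or to the other side of $u$, costs at least $V(u)-V(s)$.*

*Proof.* Let $w$ be such a word. The quiet word of the same length moves $s$ away from $u$. By the intermediate value theorem, some word $w'$ on the segment joining these two words satisfies $w'(s)=u$. By convexity, $c(w')\le c(w)$. The orbit of $s$ under $w'$ stays in $(0,\infty)$, and summing (2) along it gives $c(w')\ge V(u)-V(s)$. ∎

**Lemma 4.** *Let $x>2$ and $\eta>0$. There are words $w_-$ and $w_+$, each of cost less than $I_\theta(x)+\eta$, with $w_-(\theta)<q<w_+(\theta)$.*

*Proof.* We use two kinds of step from $s$ to $t$.

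A *hop* is the letter $(x-s-1/t,\,1)$. Its cost tends to $0$ when $s$ and $t$ both tend to $p$, or both tend to $q$.

A *climb* from $s>p$ is the step with $t=x-1/s$ and $r=1/s$. Its reverse is quiet, so it costs exactly $V(t)-V(s)$. The map $s\mapsto x-1/s=s+V'(s)$ is increasing, so repeated climbs from any $s>p$ converge monotonically to $q$. Their total cost tends to $V(q)-V(s)$.

If $\theta>p$, climb from $\theta$ until close to $q$, then hop to a point just below or just above $q$. The total cost can be made arbitrarily close to $V(q)-V(\theta)$.

If $\theta\le p$, first apply quiet letters until close to $p$, and hop to a point just above $p$. Then continue as before. The total cost can be made arbitrarily close to $V(q)-V(p)$. ∎

The last lemma is the pigeonhole principle: a long word of bounded cost contains a nearly quiet block.

**Lemma 5.** *Let $S$ be an interval $[0,s)$ or the set $\{\infty\}$. Suppose that the quiet orbit of a point $u\notin S$ enters $S$. For every $H>0$, there is an $L$ such that each word of length $L$ and cost less than $H$ contains a block of consecutive letters mapping $u$ into $S$.*

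*Proof.* Suppose that $m$ quiet letters map $u$ into $S$. If $S=[0,s)$, all nearby words of length $m$ do the same, by continuity. If $S=\{\infty\}$, this holds after increasing $m$ by one, because a nearly quiet letter sends every point above $|x|+1$ to $\infty$.

Hence there is a $\delta>0$ such that every word of length $m$ and cost less than $\delta$ maps $u$ into $S$. Take $L=m\lceil H/\delta\rceil$ and cut the word into blocks of length $m$. One of them costs less than $\delta$. ∎

## 4. The tails

Put $x_*=2$ if $\theta\le1$, and $x_*=\theta+1/\theta$ if $\theta>1$. Then $\theta<q$ when $x>x_*$, and $\theta>q$ when $2<x<x_*$.

**Proposition.** *As $N\to\infty$:*

(a) *if $x>x_*$, then $\frac1n\log\mathbb P(\lambda_N\ge x)\to-I_\theta(x)$;*

(b) *if $2<x<x_*$, then $\frac1n\log\mathbb P(\lambda_N<x)\to-I_\theta(x)$;*

(c) *if $x<2$, then $\frac1n\log\mathbb P(\lambda_N<x)\to-\infty$.*

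*Proof.* We use Lemma 1 and the monotonicity of (1) throughout.

**Upper bound in (a).** For any $x>2$ and $p<s<u<q$, put $H=V(u)-V(s)>0$. We claim that
$$\mathbb P(\Xi_N(s)=\infty)\le e^{-nH+o(n)}.\tag{3}$$

Take $L$ from Lemma 5 with $S=[0,s)$. Under a word of length $L$ and cost less than $H$, the orbit of $s$ stays below $u$, by Lemma 3 applied to each prefix. It is therefore below $s$ at the end of the block supplied by Lemma 5.

Let $E_j$ be the event that the orbit of $s$ under $(\xi_{j+1},\dots,\xi_{j+L})$ is strictly above $s$ at all times $1,\dots,L$. We have just shown that $E_0\subset\{c(\Xi_L)\ge H\}$. These events are increasing in the letters, so (M) and Lemma 2 give
$$\mathbb P(E_j)\le\mathbb P(E_0)\le e^{-nH+o(n)}.$$

If $\Xi_N(s)=\infty$, there is a last time $j<N$ at which $\Xi_j(s)\le s$. By monotonicity, $E_j$ then occurs. A union bound over $0\le j<N$ proves (3).

In case (a), take $s>\theta\vee p$, so that $\Xi_N(\theta)\le\Xi_N(s)$. Letting $s\downarrow\theta\vee p$ and $u\uparrow q$ gives the upper bound.

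**Upper bounds in (b) and (c).** In (b), take $q<u<\theta$ and $H=V(u)-V(\theta)$. In (c), take $u=0$ and any $H>0$. Under a word of cost less than $H$, the orbit of $\theta$ stays in $[u,\infty]$. This is Lemma 3 in case (b), and is trivial in case (c).

Take $L$ from Lemma 5 with $S=\{\infty\}$. Every word of length $L$ and cost less than $H$ then sends $\theta$ to $\infty$. For $N>L$, it follows that
$$\mathbb P(\lambda_N<x)\le\mathbb P(c(\Xi_L)\ge H)\le e^{-nH+o(n)}.$$
Let $u\downarrow q$ in (b), and $H\to\infty$ in (c).

**Lower bound in (a).** Take $w_+$ from Lemma 4. Since $w_+(\theta)>q$, appending enough quiet letters gives a word $w$ of the same cost with $w(\theta)=\infty$. If $L$ is its length, then for $N>L$,
$$\mathbb P(\lambda_N\ge x)\ge\mathbb P(\Xi_L\ge w)\ge e^{-n(I_\theta(x)+\eta)+o(n)}.$$
Let $\eta\downarrow0$.

**Lower bound in (b).** Take $w_-$ from Lemma 4, let $L$ be its length, and choose $s\in(p,q)$ with $s\ge w_-(\theta)$. On $\{\Xi_L\le w_-\}$ we have $\Xi_L(\theta)\le s$. The later letters are independent of $\Xi_L$, so (M) gives, for $N>L$,
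$$\mathbb P(\lambda_N<x)\ge\mathbb P(\Xi_L\le w_-)\;\mathbb P(\Xi_N(s)<\infty).$$
The first factor is at least $e^{-n(I_\theta(x)+\eta)+o(n)}$ by Lemma 2. The second tends to $1$ by (3). Let $\eta\downarrow0$. ∎

## 5. Proof of the theorem

The function $I_\theta$ is continuous on $[2,\infty)$, and $I_\theta(x_*)=0$. Since $V'(p)=V'(q)=0$ and $\partial_xV(t)=t$,
$$I_\theta'(x)=q-(\theta\vee p)\qquad(x>2).\tag{4}$$
So $I_\theta$ decreases strictly on $[2,x_*]$ and increases strictly to infinity on $[x_*,\infty)$. It is therefore a good rate function. It is also right-continuous as a map from $\mathbb R$ to $[0,\infty]$.

**Closed sets.** Let $F$ be closed. If $x_*\in F$, the upper bound is trivial. Otherwise, let $y<x_*<z$ be the points of $F$ nearest to $x_*$ on each side, omitting any side on which $F$ has no points. For $y'\in(y,x_*)\setminus\{2\}$,
$$\mathbb P(\lambda_N\in F)\le\mathbb P(\lambda_N<y')+\mathbb P(\lambda_N\ge z).$$
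Apply the Proposition and let $y'\downarrow y$. This gives
$$\limsup\tfrac1n\log\mathbb P(\lambda_N\in F)\le-\min\{I_\theta(y),I_\theta(z)\}=-\inf_FI_\theta .$$

**Open sets.** Let $G$ be open, and choose $x\in G$ and a small $\varepsilon>0$ with $[x-\varepsilon,x+\varepsilon]\subset G$. Then
$$\mathbb P(\lambda_N\in G)\ge\begin{cases}\mathbb P(\lambda_N\ge x)-\mathbb P(\lambda_N\ge x+\varepsilon),&x>x_*,\\ \mathbb P(\lambda_N<x)-\mathbb P(\lambda_N<x-\varepsilon),&2<x<x_*.\end{cases}$$
By the Proposition and the strict monotonicity of $I_\theta$, each subtracted term is exponentially smaller than the term before it. Hence
$$\liminf\tfrac1n\log\mathbb P(\lambda_N\in G)\ge-I_\theta(x).$$
This extends to $x\in G\cap\{2,x_*\}$ by right-continuity, and it is trivial for $x<2$. The theorem is proved. ∎

## 6. Maïda's formulas and two consequences

The measure $\mathbb Q_N^\theta$ of [1] is the law of the eigenvalues of a matrix $X$ with density proportional to $\exp(-\frac N2\operatorname{tr}X^2+N\theta X_{11})$. This is the law of $\sigma W+\theta e_1e_1^*$, where $\sigma=\sqrt{\beta/2}$. Since $n=\sigma^2N$, its largest eigenvalue satisfies the LDP with speed $N$ and good rate function
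$$K_\theta^\beta(x)=\sigma^2\,I_{\theta/\sigma}(x/\sigma).$$

To evaluate this, we work first in our normalization, with $x\ge2$. The condition $\theta\le p$ means that $\theta\le1$ and $x\le\theta+1/\theta$, with $1/0=\infty$. In that case (4) gives $I_\theta(x)=\int_2^x\sqrt{z^2-4}\,dz$. Otherwise $I_\theta(x)=V(q)-V(\theta)$. Since $V(q)=\frac32+\int_2^xq(z)\,dz$, this equals
$$\frac12\int_2^x\sqrt{z^2-4}\,dz-\theta x+\frac{x^2}4+\frac12+\frac{\theta^2}2+\log\theta .$$

Now rescale, and write $\rho=\theta+\beta/(2\theta)$. We have $K_\theta^\beta(x)=\infty$ for $x<\sqrt{2\beta}$. If $\theta\le\sqrt{\beta/2}$ and $\sqrt{2\beta}\le x\le\rho$, then
$$K_\theta^\beta(x)=\int_{\sqrt{2\beta}}^x\sqrt{z^2-2\beta}\,dz .$$
In all remaining cases,
$$K_\theta^\beta(x)=\frac12\int_{\sqrt{2\beta}}^x\sqrt{z^2-2\beta}\,dz-\theta x+\frac{x^2}4+\frac\beta4-\frac\beta4\log\frac\beta2+\frac{\theta^2}2+\frac\beta2\log\theta .$$
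This is the function $M_\theta^\beta$ of [1]. When $\theta\ge\sqrt{\beta/2}$ it vanishes at $\rho$, so it also equals
$$\frac12\int_\rho^x\sqrt{z^2-2\beta}\,dz-\theta(x-\rho)+\frac{x^2-\rho^2}4,$$
which is the function $L_\theta^\beta$ of [1]. We have thus recovered every case of Maïda's theorem.

**The phase transition.** The rate function has a unique zero. By the Borel–Cantelli lemma, the largest eigenvalue under $\mathbb Q_N^\theta$ converges almost surely to $\sqrt{2\beta}$ if $\theta\le\sqrt{\beta/2}$, and to $\theta+\beta/(2\theta)$ otherwise.

**All $\beta>0$.** Only Lemma 1 used $\beta\in\{1,2\}$. For any $\beta>0$, consider the symmetric tridiagonal matrix with diagonal $A_1+\theta,A_2,\dots,A_N$ and off-diagonal $\sqrt{B_1},\dots,\sqrt{B_{N-1}}$. The same Schur complements show that its largest eigenvalue is less than $x$ exactly when $\Xi_N(\theta)<\infty$. So the theorem holds, with the same proof, for this spiked Gaussian $\beta$-ensemble.

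## References

1. M. Maïda, *Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles*, Electron. J. Probab. 12 (2007), 1131–1150. Corrected version: arXiv:math/0609738.
2. G. Ben Arous, A. Dembo and A. Guionnet, *Aging of spherical spin glasses*, Probab. Theory Related Fields 120 (2001), 1–67.
3. A. Guionnet and M. Maïda, *A Fourier view on the R-transform and related asymptotics of spherical integrals*, J. Funct. Anal. 222 (2005), 435–490.
4. A. Guionnet and J. Husson, *Asymptotics of k dimensional spherical integrals and applications*, arXiv:2101.01983.
5. C. Donati-Martin and M. Maïda, *Large deviations for the largest eigenvalue of an Hermitian Brownian motion*, arXiv:1102.2970.
6. F. Benaych-Georges, A. Guionnet and M. Maïda, *Large deviations of the extreme eigenvalues of random deformations of matrices*, Probab. Theory Related Fields 154 (2012), 703–751.
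7. G. Biroli and A. Guionnet, *Large deviations for the largest eigenvalues and eigenvectors of spiked Gaussian random matrices*, Electron. Commun. Probab. 25 (2020), no. 70.
8. N. Noiry and A. Rouault, *Large deviations for spectral measures of some spiked matrices*, arXiv:2009.12541.
9. H. F. Trotter, *Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szegő*, Adv. Math. 54 (1984), 67–82.
10. I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002), 5830–5847.
11. J. Ramírez, B. Rider and B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, arXiv:math/0607331.
12. A. Bloemendal and B. Virág, *Limits of spiked random matrices I*, arXiv:1011.1877.
13. L. Dumaz and B. Virág, *The right tail exponent of the Tracy–Widom-β distribution*, arXiv:1102.4818.
14. R. Killip and B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003), 253–321.
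15. F. Gamboa, J. Nagel and A. Rouault, *Sum rules via large deviations*, J. Funct. Anal. 270 (2016), 509–559.
16. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer, 1984.
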